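\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Divisors of minimal Cremona degree: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem{con}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\mult}{mult}
\newcommand{\f}{\varphi}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rat}{\dashrightarrow}

\begin{document}

\begin{abstract}
Mella and Polastri characterised the plane curves whose degree cannot be
lowered by a Cremona transformation. We deduce their theorem from a single
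intersection formula, without comparing log minimal models. We also show, by
an elementary construction, that every variety of positive dimension has
infinitely many Cremona inequivalent hypersurface models. They had proved this
up to dimension $14$.
\end{abstract}

\maketitle

\section*{Introduction}
An irreducible hypersurface in $\P^n$ is of minimal degree if no Cremona
transformation takes it to a hypersurface of lower degree. The problem of
recognising such curves in the plane goes back to Cremona and Noether, see
\cite{Me} for its history. After work of Iitaka and others, \cite{Ii}, it was
solved independently by Mella and Polastri, \cite{MP2}, and by Calabri and
Ciliberto, \cite{CC}. The answer in \cite[Theorem 3.15]{MP2} is that the curves
of minimal degree are the lines, the curves with all multiplicities below one
third of the degree, and certain plane images of curves on Hirzebruch surfaces,
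called minimal plane models. This is the result we take as the main theorem of
\cite{MP2}, and our purpose is to give a short proof of it, Theorem
\ref{th:main}.

The difficulty is that a minimal plane model is built from one ruling, while it
has to compete with all birational maps to the plane. In \cite{MP2} the other
maps are controlled by comparing log minimal models. This uses the uniqueness
of terminal models, the log Iitaka fibration when the log Kodaira dimension is
one, and separate arguments in both directions when it is zero. The finer
classification in \cite{CC} rests on Zariski decompositions of adjoint systems
and on the simplicity of homaloidal nets. Our observation is that these maps
can be dismissed by an inequality. The degree of the image of the curve is a
sum of non-negative terms, one of which is proportional to the degree of the
image of a fibre. If fibres do not go to lines, this term and a single base
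point already show that nothing is gained. Thus we never compare two models, and
the Kodaira dimension plays no role. Only blow ups and intersection numbers on
surfaces are used.

The models, and the procedure that leads to them, are those of \cite{MP2}, and
are close to the $\sharp$-minimal models of \cite{Ii}. For maps sending fibres
to lines we adapt a count of base points from the proof of
\cite[Theorem 3.15]{MP2}. The intersection formula is the classical computation
behind the Noether--Fano inequality; adjoints serve a similar purpose in the
proof of Jung's theorem given in \cite{CC}. No result of these papers is
assumed.

We also simplify the existence theorem \cite[Theorem 2.1]{MP2}, which gives
infinitely many inequivalent divisorial embeddings of a variety of dimension at
most $14$. That bound comes from Mather's theory of generic projections,
\cite{Ma}. Raising coordinates to a power makes this theory unnecessary and
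works in every dimension, Theorem \ref{th:exist}. Sections 2 and 3 are
independent of each other. The criterion for surfaces in $\P^3$,
\cite[Theorem 4.15]{MP2}, is a separate result and is not treated here.

\section{Notations and preliminaries}
The ground field is algebraically closed, of characteristic zero. Curves and
hypersurfaces are irreducible and reduced. When we write $\f(D)$ for a
birational map $\f$ and a prime divisor $D$, it is understood that $\f$ does
not contract $D$. Two hypersurfaces $Y,Y'\subset\P^n$ are Cremona equivalent if
$Y'=\f(Y)$ for a birational self-map $\f$ of $\P^n$.

Base points of linear systems on surfaces include the infinitely near ones.
Recall that the multiplicity of a curve at a point infinitely near to $x$ is at
most its multiplicity at $x$.

\begin{lemma}\label{lem:degree}
Let $D$ be a curve on a smooth projective surface $S$, and let $\f:S\rat\P^2$
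be a birational map, given by a net without fixed components with general
member $\Sigma$. Let $q_1,\ldots,q_s$ be the base points,
$r_i=\mult_{q_i}\Sigma\geq1$ and $\mu_i=\mult_{q_i}D$. Then for every
$\lambda\in\Q$
$$\deg\f(D)=3\lambda+(D+\lambda K_S)\cdot\Sigma+\sum_{i=1}^s r_i(\lambda-\mu_i).$$
\end{lemma}
\begin{proof}
Blow up the $q_i$. The strict transform of $\Sigma$ is the pull back of a line.
Intersecting it with the strict transform of $D$ and with the canonical class
gives $\deg\f(D)=D\cdot\Sigma-\sum r_i\mu_i$ and $-3=K_S\cdot\Sigma+\sum r_i$.
Add $\lambda$ times the second equation to the first.
\end{proof}

On the Hirzebruch surface $\F_a$ we denote by $f$ a fibre and by $C_0$ a
section with $C_0^2=-a$. Let $D\subset\F_a$ be a curve with
$\alpha:=D\cdot f\geq2$. The class $D+\frac\alpha2K_{\F_a}$ has degree zero on
$f$, so we may define $e=e(\F_a,D)$ by
$$D+\frac\alpha2K_{\F_a}\equiv ef.$$
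Intersecting with $C_0$ we find
\begin{equation}\label{eq:e}
e=D\cdot C_0+(a-2)\frac\alpha2 .
\end{equation}
In particular $e\geq0$ when $a\geq2$. Let $\f:\F_a\rat\P^2$ be birational, and
let $n=\Sigma\cdot f\geq1$ be the degree of the image of a general fibre. For
$\lambda=\alpha/2$ Lemma \ref{lem:degree} reads
\begin{equation}\label{eq:deg}
\deg\f(D)=\frac{3\alpha}2+ne+\sum_{i=1}^s r_i\Big(\frac\alpha2-\mu_i\Big).
\end{equation}

\begin{con}\label{con:elm}
The elementary transformation centred at $x\in\F_a$ blows up $x$ and contracts
the strict transform of the fibre through $x$ to a point $x'$. We call it a
\emph{step}, and we call $x'$ the \emph{new point}. Set $m=\mult_xD$. The
following facts are read off the blow up.
\begin{itemize}
\item[(a)] The proper and infinitely near points other than $x$ correspond to
those other than $x'$, and the multiplicities of $D$ at them are unchanged. The
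multiplicity at $x'$ is $\alpha-m$.
\item[(b)] A section through $x$ becomes a section missing $x'$, and its
self-intersection drops by one. A section missing $x$ becomes a section through
$x'$, and its self-intersection grows by one.
\end{itemize}
If $x\in C_0$ we have a \emph{step up}: it leads to $\F_{a+1}$ and lowers
$D\cdot C_0$ by $m$. If $a\geq1$ and $x\notin C_0$ we have a \emph{step down}:
it leads to $\F_{a-1}$ and raises $D\cdot C_0$ by $\alpha-m$. In both cases
$C_0$ goes to $C_0$. Any step from $\F_0$ is a step up, with $C_0$ chosen
through the centre. The inverse of a step up is a step down. By \eqref{eq:e},
every step replaces $e$ with
\begin{equation}\label{eq:step}
e'=e+\frac\alpha2-m.
\end{equation}
\end{con}

The blow down $\F_1\to\P^2$ has $n=1$ and no base points. Hence if $\psi$ is a
chain of steps from $\F_a$ to $\F_1$, centred at points of multiplicities
$\mu_1,\ldots,\mu_t$ and followed by the blow down, then \eqref{eq:deg} and
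\eqref{eq:step} give
\begin{equation}\label{eq:chain}
\deg\psi(D)=\frac{3\alpha}2+e+\sum_{i=1}^t\Big(\frac\alpha2-\mu_i\Big).
\end{equation}

\section{Existence results}
As in \cite{MP2}, the embeddings we consider are birational ones.

\begin{theorem}\label{th:exist}
Let $X$ be an irreducible and reduced projective variety of dimension $k\geq1$.
Then $X$ is birational to infinitely many hypersurfaces in $\P^{k+1}$, no two
of which are Cremona equivalent.
\end{theorem}

We need a form of the Noether--Fano inequality, compare \cite[Lemma 3.1]{MP1}
and \cite[Lemma 2.2]{MP2}. We can afford to lose a factor $2$, so a well known
estimate of Izumi type is enough. Its proof is included.

\begin{lemma}\label{lem:NF}
Let $Y\subset\P^n$ be a hypersurface of degree $d$ whose points have
multiplicity at most $m$. If $2(n+1)m\leq d$, then $Y$ is of minimal degree.
\end{lemma}
\begin{proof}
Write a Cremona transformation as $\f=\tau\circ\sigma^{-1}$, where
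$\sigma,\tau:Z\to\P^n$ are birational morphisms and $Z$ is smooth and
projective. Then $K_Z=\sigma^*K_{\P^n}+\sum c_EE$, where $E$ runs over the
$\sigma$-exceptional prime divisors and $c_E\geq1$ is the order of the Jacobian
of $\sigma$ along $E$.

Fix $E$, let $v_E$ be its valuation, and take affine coordinates around a point
$y\in\sigma(E)$. By Cramer's rule the coordinate vector fields have poles of
order at most $c_E$ along $E$. So a partial derivative lowers $v_E$ by at most
$c_E+1$. Some derivative of order at most $m$ of the equation of $Y$ does not
vanish at $y$, and thus has valuation zero. With $\lambda=d/(n+1)$ this gives
$$v_E(Y)\leq m(c_E+1)\leq2mc_E\leq\lambda c_E.$$
Hence the strict transform $Y_Z$ satisfies
$$Y_Z+\lambda K_Z\equiv\sum(\lambda c_E-v_E(Y))E\geq0.$$
Intersecting with the preimage under $\tau$ of a general line, we get
$\deg\f(Y)\geq(n+1)\lambda=d$.
\end{proof}

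\begin{proof}[Proof of Theorem \ref{th:exist}]
Projecting a high Veronese embedding birationally, we may assume that
$X\subset\P^{k+1}$ is a hypersurface of degree $\delta\geq2(k+1)(k+2)$. Choose
coordinates with $(0:\cdots:0:1)\notin X$, so that
$\pi=(z_0:\cdots:z_k):X\to\P^k$ is finite and flat of degree $\delta$. After a
general change of $z_0,\ldots,z_k$, the map $\pi$ is \'etale over the $k+1$
coordinate points. For $N\geq\delta$ and a general form $g$ of degree $N$ in
$z_0,\ldots,z_{k+1}$, consider
$$F=(z_0^N:\cdots:z_k^N):X\to\P^k,\qquad
G=(z_0^N:\cdots:z_k^N:g):X\to\P^{k+1}.$$
The map $F$ is finite and flat of degree $d=\delta N^k$. Let $\ell(x)$ be the
length at $x$ of the fibre of $F$ through $x$. These lengths multiply under
composition of finite flat maps. So $\ell(x)=N^k$ if $\pi(x)$ is a coordinate
point. Otherwise at most $k-1$ coordinates of $\pi(x)$ vanish, and
$\ell(x)\leq\delta N^{k-1}\leq N^k$.

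\begin{claim}
Every fibre of $G$ has at most $k+1$ points.
\end{claim}
\begin{proof}[Proof of the Claim]
This is the usual dimension count. The $(k+2)$-tuples of distinct points lying
in one fibre of $F$ form a family of dimension at most $k$. Forms of degree
$N\geq k+1$ take arbitrary values at $k+2$ distinct points. Hence it is $k+1$
independent linear conditions on $g$ that a given tuple lie in one fibre of
$G$, and a general $g$ satisfies them for no tuple.
\end{proof}

Since $g$ is general, $G$ separates the $d$ points of a fixed reduced fibre of
$F$. The hypersurface $Y=G(X)$ misses $(0:\cdots:0:1)$, and $F$ is $G$ followed
by the projection from this point. Therefore $\deg Y=d$ and $G$ is birational
onto $Y$. Over the $j$-th affine chart of $\P^k$ the equation of $Y$ is then
the characteristic polynomial of $t=g/z_j^N$ acting on $F_*\O_X$. Its
restriction to the line over a point $u$ is
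$$\prod_{F(x)=u}(T-t(x))^{\ell(x)}.$$
For every $y\in Y$ this yields
$$\mult_yY\leq\sum_{G(x)=y}\ell(x)\leq(k+1)N^k\leq\frac d{2(k+2)}.$$
By Lemma \ref{lem:NF} the hypersurface $Y$ is of minimal degree. As
$\deg Y=\delta N^k$, different values of $N$ give inequivalent hypersurfaces.
\end{proof}

\section{Plane curves}
We begin with the notions that enter the statement. They are taken from
\cite[Proposition 3.2 and Definition 3.13]{MP2}.

\begin{definition}\label{def:standard}
A pair $(\F_a,D)$ with $\alpha=D\cdot f\geq2$ is a \emph{standard model} if
$e\geq0$ and $\mult_xD\leq\alpha/2$ for all $x$, the latter inequality being
strict for $x\in C_0$, and strict for all $x$ if $a=0$.
\end{definition}

In the language of pairs, $K_{\F_a}+\frac2\alpha D$ is nef, and
$(\F_a,\frac2\alpha D)$ is canonical and is terminal along $C_0$ (everywhere if
$a=0$).

\begin{definition}\label{def:mpm}
For $b\geq1$ a \emph{descent} of $\F_b$ is a map $\F_b\rat\P^2$ made of $b-1$
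steps down followed by the blow down of $C_0\subset\F_1$.

Let $(\F_a,D)$ be a standard model, and let $\nu:\F_a\rat\F_b$ be a chain of
steps up such that $\hat D=\nu(D)$ has no singular point on $C_0$. If $a=0$ we
take $C_0$ through a point of maximal multiplicity of $D$, and start $\nu$ at
that point. A \emph{minimal plane model} is a curve $\psi(\hat D)$, where
$\psi$ is a descent of $\F_b$ for which the sum of the multiplicities of the
curve at the $b-1$ centres is maximal. By \eqref{eq:chain} this means that
$\deg\psi(\hat D)$ is least among descents of $\F_b$.
\end{definition}

\begin{remark}
A chain $\nu$ exists, since a step up centred on $D$ lowers $D\cdot C_0$. For
$a=0$ the choice of $C_0$ is left implicit in \cite{MP2}. Ours is dictated by
\eqref{eq:chain}: projecting the quadric $\F_0$ from a point of smaller
multiplicity gives a curve of larger degree.
\end{remark}

The heart of the matter is that no birational map does better than the
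descents.

\begin{proposition}\label{pro:descent}
Let $(\F_a,D)$, $\nu$ and $\hat D\subset\F_b$ be as in Definition
\ref{def:mpm}, and let $\f:\F_b\rat\P^2$ be a birational map that does not
contract $\hat D$.
\begin{itemize}
\item[i)] There is a descent $\psi$ of $\F_b$ with
$\deg\psi(\hat D)\leq\deg\f(\hat D)$.
\item[ii)] Assume that $a\geq1$, and that $\f$ sends the general fibre to a
line and contracts $C_0$. Then either $\f$ is a descent or the inequality can
be made strict.
\end{itemize}
\end{proposition}
\begin{proof}
Let $n$ be the degree of the image of a general fibre.

\smallskip\noindent
\emph{Case 1: $n\geq2$ or $a=0$.} Only i) is to be proved. We apply
\eqref{eq:deg} to $\f\circ\nu$ on $\F_a$, where all its terms are non-negative.
If $a\geq1$ it is enough to find a suitable descent of $\F_a$, because its
composition with $\nu^{-1}$ is a descent of $\F_b$.

If $a=1$ then $\deg\f(\hat D)\geq3\alpha/2+e$, and the blow down will do. If
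$a\neq1$ there is no birational morphism from $\F_a$ to $\P^2$. So $\f\circ\nu$
has a proper base point $q\in\F_a$, and with $m=\mult_qD$ we get
\begin{equation}\label{eq:one}
\deg\f(\hat D)\geq\frac{3\alpha}2+ne+\Big(\frac\alpha2-m\Big).
\end{equation}
If $a=0$, let $\psi$ undo all the steps of $\nu$ but the first, and then blow
down. The first centre of $\nu$ has multiplicity at least $m$, so we conclude
by \eqref{eq:chain} and \eqref{eq:one}.

If $a\geq2$ then $n\geq2$, and \eqref{eq:e} gives
$ne\geq e+D\cdot C_0+(a-2)\alpha/2$. Hence
$$\deg\f(\hat D)\geq\beta+D\cdot C_0-m,\qquad\text{where }\
\beta=\frac{3\alpha}2+e+(a-1)\frac\alpha2 .$$
By \eqref{eq:chain}, a descent of $\F_a$ produces a curve of degree $\beta$
minus the sum of the multiplicities at its centres. If $q\in C_0$ then
$m\leq D\cdot C_0$, and any descent will do. If $q\notin C_0$, take a descent
with first centre $q$.

\smallskip\noindent
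\emph{Case 2: $n=1$ and $a\geq1$.} Now we work on $\F_b$. The general member
$\Sigma$ of the net defining $\f$ is irreducible and $\Sigma\cdot f=1$, so it
is a section. The base points $q_1,\ldots,q_s$ are therefore simple. From
$\Sigma^2-s=1$ and $(\Sigma-C_0)^2=0$ we get
$$s=b-1+2\,\Sigma\cdot C_0 .$$
Put $\mu_i=\mult_{q_i}\hat D$. Order the base points so that
$\mu_1\geq\cdots\geq\mu_s$ and each one precedes those infinitely near to it.

The base points that lie over $\F_b\setminus C_0$ can be used, in this order,
as centres of successive steps down, until $\F_1$ is reached. Indeed after a
step centred on $\Sigma\setminus C_0$ the new point is on $C_0$ and not on
$\Sigma$, by Construction \ref{con:elm}(b). So $\Sigma$, which carries the
remaining base points, still misses $C_0$ in that fibre.

If $\Sigma\cdot C_0=0$ this applies to all the $b-1$ base points. These steps
take the net to a net of sections of $\F_1$ of self-intersection $1$, that is,
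to the pull back of the net of lines. Thus $\f$ is a descent, and we are done.

Assume that $\Sigma\cdot C_0>0$, so that $s>b$. The chain $\nu$ has $b-a$
steps, and each creates one new point, which is off $C_0$. Since $(\F_a,D)$ is
standard, Construction \ref{con:elm}(a) shows two things. First, $\hat D$ has
multiplicity less than $\alpha/2$ at every point of $C_0$. Second, at most
$b-a\leq b-1$ proper or infinitely near points have multiplicity greater than
$\alpha/2$, whence
$$\mu_i\leq\frac\alpha2\quad\text{for }i\geq b.$$
Let $q_1,\ldots,q_h$ be those among $q_1,\ldots,q_{b-1}$ with $\mu_i\geq2$.
They lie over $\F_b\setminus C_0$, because $\hat D$ has no singular point on
$C_0$. Let $\psi$ be the descent centred at $q_1,\ldots,q_h$, and then at
$b-1-h$ general points of the curve. Its $i$-th centre has multiplicity at
least $\mu_i$. Subtracting \eqref{eq:chain} from \eqref{eq:deg}, both on
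$\F_b$, we obtain
$$\deg\f(\hat D)-\deg\psi(\hat D)\geq
\sum_{i=b}^s\Big(\frac\alpha2-\mu_i\Big)\geq0.$$
This proves i). If $\f$ contracts $C_0$, then $\Sigma\cdot C_0>0$ forces a base
point on $C_0$. Hence $\mu_s<\alpha/2$ and the last sum is positive. This
proves ii).
\end{proof}

We can now prove the theorem of Mella and Polastri.

\begin{theorem}\label{th:main}
Let $C\subset\P^2$ be a curve of degree $d$, and let $m_1$ be the largest
multiplicity of a point of $C$. Then $C$ is of minimal degree if and only if
$m_1<d/3$, or $C$ is a minimal plane model, or $C$ is a line.
\end{theorem}
\begin{proof}
A line is of minimal degree. So is a curve with $m_1<d/3$, by Lemma
\ref{lem:degree} with $S=\P^2$ and $\lambda=d/3$. So is a minimal plane model,
by Proposition \ref{pro:descent} i), since every curve Cremona equivalent to it
has the form $\f(\hat D)$.

Conversely, let $C$ be of minimal degree, with $d>1$ and $m_1\geq d/3$. Put
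$\alpha=d-m_1$. If $\alpha=1$ then $C$ has an affine equation $A(x)y=B(x)$, and
$(x,y)\mapsto(x,y-B/A)$ takes it to a line. So $\alpha\geq2$. Blow up a point
$p$ of multiplicity $m_1$. The strict transform of $C$ on $\F_1$ has degree
$\alpha$ on the fibres, and by \eqref{eq:e} its invariant $e$ is
$$e_1=m_1-\frac\alpha2=d-\frac{3\alpha}2\geq0.$$
As long as there is a point of multiplicity greater than $\alpha/2$, perform a
step centred at such a point. By \eqref{eq:step} each of these steps lowers $e$
by at least $1/2$. A pair on $\F_1$ with $e<e_1$ would blow down to a curve of
degree $3\alpha/2+e<d$. Therefore \emph{the chain never returns to $\F_1$}.

Suppose that the first step leads to $(\F_0,D)$, and let $m\leq m_1$ be the
multiplicity of its centre. Then $e=e_1+\alpha/2-m=m_1-m\geq0$. All points have
multiplicity less than $\alpha/2$, for otherwise one more step would give
$\F_1$ with $e<e_1$. So $(\F_0,D)$ is standard. We recover $C$ from it by a
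step centred at some point $x$, followed by the blow down. By \eqref{eq:chain}
and the minimality of $d$, the point $x$ has maximal multiplicity. Start $\nu$
at $x$. Then the induced map $\f:\F_b\rat\P^2$, with $\f(\hat D)=C$, is a
descent.

Otherwise every step of the chain, if there is any, leads to some $\F_a$ with
$a\geq2$. Thus $e$ stays non-negative by \eqref{eq:e}, the chain stops, and the
exceptional curve of $p$ is $C_0$ throughout. Continue with steps up, centred
at points of $C_0$ of multiplicity exactly $\alpha/2$, as long as there are
any. They preserve $e$ and the bound $\alpha/2$ on the multiplicities, and they
lower the intersection of the curve with $C_0$. So we end on a standard model
$(\F_a,D)$ with $a\geq1$. Take any $\nu$ as in Definition \ref{def:mpm}. The
induced map $\f:\F_b\rat\P^2$, with $\f(\hat D)=C$, sends the general fibre to
a line through $p$ and contracts $C_0$ to $p$. By Proposition
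\ref{pro:descent} ii) and the minimality of $d$, it is a descent.

In both cases $C$ is the image of $\hat D$ under a descent. No descent gives a
lower degree, because $C$ is of minimal degree. Hence $C$ is a minimal plane
model.
\end{proof}

\begin{remark}
In \cite[Definition 3.3]{MP2} the name standard model is reserved for the pairs
obtained from a plane curve by the procedure used above. The theorem holds with
either meaning: sufficiency was proved for all the pairs of Definition
\ref{def:standard}, and necessity with a pair obtained by that procedure from
$C$ itself. Note also that Sections 1 and 3 make no use of the characteristic,
so Theorem \ref{th:main} holds over every algebraically closed field.
\end{remark}

\begin{thebibliography}{MP2}

\bibitem[CC]{CC} A. Calabri, C. Ciliberto, \emph{Birational classification of
curves on rational surfaces}, Nagoya Math. J. \textbf{199} (2010), 43--93;
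arXiv:0906.4963.

\bibitem[Ii]{Ii} S. Iitaka, \emph{Birational geometry of plane curves}, Tokyo
J. Math. \textbf{22} (1999), 289--321.

\bibitem[Ma]{Ma} J. N. Mather, \emph{Generic projections}, Ann. of Math. (2)
\textbf{98} (1973), 226--245.

\bibitem[Me]{Me} M. Mella, \emph{The minimal Cremona degree of quartic
surfaces}, arXiv:2105.12448.

\bibitem[MP1]{MP1} M. Mella, E. Polastri, \emph{Equivalent birational
embeddings}, Bull. Lond. Math. Soc. \textbf{41} (2009), 89--93;
arXiv:0906.4858.

\bibitem[MP2]{MP2} M. Mella, E. Polastri, \emph{Equivalent birational
embeddings II: divisors}, Math. Z. \textbf{270} (2012), 1141--1161;
arXiv:0906.4859.

\end{thebibliography}

\end{document}
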